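\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds for discrete subordination]{Optimal resolvent bounds for discrete subordination of Ritt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47A60, 47D03; Secondary 47A10, 30E20}
\keywords{Ritt operator, power bounded operator, subordination, resolvent estimate, functional calculus, Bernstein function}

\begin{abstract}
Gomilko and Tomilov proved that every (infinite) convex combination $h(T)$ of powers of a Ritt operator $T$ is Ritt. We find the optimal quantitative form of this theorem. If $T$ has Ritt constant $K$ and power bound $M$, then the Ritt constant of $h(T)$ is at most $\frac{2}{\pi}K\log\min\{K,M\}+CK$, with $C$ absolute. Up to the value of $C$, this is best possible for all $K$ and $M$, already for powers of matrices. We also obtain a sharp pointwise resolvent estimate, determine the best angle for the operators $h(T)$, and deduce a counterpart for Bernstein functions of semigroup generators.
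\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how much the resolvent estimate of a Ritt operator can deteriorate under discrete subordination.

We begin with the relevant notions. A bounded operator $T$ on a complex Banach space $X$ is called \emph{Ritt} if its spectrum lies in the closed unit disc and its \emph{Ritt constant}
\[
K(T):=\sup_{|z|>1}|z-1|\,\|(z-T)^{-1}\|
\]
is finite. By \cite{Lyubich} and \cite{NZ}, the \emph{power bound} $M(T):=\sup_{n\ge0}\|T^n\|$ is then finite as well. In fact $M(T)\le CK(T)(1+\log K(T))$; see \cite{Schw} for this estimate and its history. A power series
\begin{equation}\label{convex}
h(\lambda)=\sum_{k=0}^\infty c_k\lambda^k,\qquad c_k\ge0,
\end{equation}
is called \emph{convex} if $h(1)=1$. The operator $h(T)=\sum_kc_kT^k$ is then said to be \emph{subordinated} to $T$. The systematic study of such operators goes back to Dungey \cite{Dungey}.

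Let $\Sigma_\omega=\{\lambda\ne0:|\arg\lambda|<\omega\}$. An operator $A$ is \emph{sectorial of angle} $\omega$ if $\lambda(\lambda-A)^{-1}$ exists and is bounded outside $\overline\Sigma_{\omega'}$ for every $\omega'\in(\omega,\pi)$. A Ritt operator $T$ is \emph{of angle} $\omega$ if $1-T$ is sectorial of angle $\omega$. The least such angle is denoted by $\alpha(T)$, and it is smaller than $\pi/2$, see \cite{Lyubich}. Finally, $T$ is \emph{of Stolz type} $\sigma$ if, for every $\sigma'>\sigma$, the function $(z-1)(z-T)^{-1}$ exists and is bounded outside the set $\{z:|1-z|\le\sigma'(1-|z|)\}$. Our starting point is the main result of Gomilko and Tomilov \cite{GT}.

\begin{thm}\label{GTthm}
Let $T$ be a Ritt operator of Stolz type $\sigma$, and let $h$ be a convex power series. Then $h(T)$ is a Ritt operator of Stolz type $\sigma$. It is of angle $\omega<\pi/2$ whenever the Cayley transform $(1-T)(1+T)^{-1}$ is sectorial of angle $\omega$.
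\end{thm}

This is a discrete analogue of the permanence theorem for holomorphic semigroups from \cite{GT0}. The resolvent method of \cite{GT} was developed further in \cite{BGT1}, and the semigroup theorem was later derived from a Hardy--Sobolev calculus in \cite{BGT2}. Recently, Borichev, Gomilko and Tomilov \cite{BoGT} constructed such a calculus on Stolz domains. They used it to give a simpler proof that $h(T)$ is Ritt, and to bound $(z-T^n)^{-1}$ uniformly in $n$.

The example $h(\lambda)=\lambda$ shows that the assertion on Stolz type cannot be improved. On the other hand, as far as we know, neither the right size of $K(h(T))$ nor the best angle has been identified. If only $K=K(T)$ is known, then the explicit resolvent bound in \cite{GT} is of order at least $K^5$. Estimates through the variation of $(z-1)/(z-h)$ along the boundary of a Stolz domain lose a factor of order $K$ even for $h(\lambda)=\lambda$. Our main result says that the true loss is logarithmic, and gives its exact coefficient.

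\begin{thm}\label{main}
There is an absolute constant $C$ such that the following hold.
\begin{itemize}
\item[(i)] For every Ritt operator $T$ on a Banach space and every convex power series $h$,
\[
K(h(T))\le\frac2\pi\,K(T)\log\min\{K(T),M(T)\}+CK(T).
\]
\item[(ii)] For all $K,M\ge1$ there are $n\in\N$ and an operator $T$ on a finite-dimensional Hilbert space such that $K(T)\le K$, $M(T)\le M$ and
\[
K(T^n)\ge\frac2\pi\,K\log\min\{K,M\}-CK.
\]
\end{itemize}
\end{thm}

In particular, $K(h(T))\le CK(T)$ for every Ritt \emph{contraction} on any Banach space, while no such linear bound holds for general Ritt operators.

Part (i) follows from a pointwise estimate. For $|z|\ge1$, $z\ne1$, put
\[
\kappa(z):=\int_0^1\max_{0\le b\le a}\frac{|z-1|}{|z-b|^2}\,da .
\]
This function is computed in Lemma \ref{kappa}. Its maximum is $\kappa(-1)=2$.

\begin{thm}\label{point}
There is an absolute constant $C$ such that the following hold whenever $|z|\ge1$ and $z\ne1$.
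\begin{itemize}
\item[(i)] If $T$ is Ritt and $h$ is given by \eqref{convex} with $h(1)\le1$, then
\[
|z-1|\,\|(z-h(T))^{-1}\|\le\frac{\kappa(z)}{\pi}K(T)\log\min\{K(T),M(T)\}+CK(T).
\]
\item[(ii)] For every $K\ge1$ there are a Hilbert space operator $T$ with $K(T)\le K$ and a convex polynomial $h$ such that
\[
|z-1|\,\|(z-h(T))^{-1}\|\ge\frac{\kappa(z)}{\pi}K\log K-CK.
\]
\end{itemize}
\end{thm}

Since the estimates are uniform in $z$, they also give a sharp result for Bernstein functions of semigroup generators, in which $2/\pi$ is replaced by $1/2$ (Corollary \ref{bern}). We do not determine the terms of order $K$. Moreover, in Theorem \ref{point} and Corollary \ref{bern}, unlike in Theorem \ref{main}, optimality is asserted only when the power bound is not prescribed.

Our last result replaces the angle in Theorem \ref{GTthm} by the best one, for each individual operator.

\begin{thm}\label{angle}
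Let $T$ be a Ritt operator, and let
\[
\omega(T):=\sup\bigl(\{\alpha(T)\}\cup\{|\arg(1-\lambda^n)|:\lambda\in\sigma(T)\setminus\{1\},\ n\in\N\}\bigr).
\]
Then, with $h$ running over all convex power series,
\[
\sup_h\alpha(h(T))=\sup_{n\in\N}\alpha(T^n)=\omega(T)<\pi/2 .
\]
Moreover, for every $\omega'\in(\omega(T),\pi)$ the operators $(z-1)(z-h(T))^{-1}$ are bounded uniformly in $h$ and in $z\notin1-\overline\Sigma_{\omega'}$.
\end{thm}

For instance, if $T$ is the scalar $ir$, $0<r<1$, then $\omega(T)=\arctan r$, whereas the Cayley transform has angle $2\arctan r$.

Let us describe the method. We keep the Cauchy integral for $(z-h(T))^{-1}$ on the unit circle and decompose it according to the distance $t$ from $1$. At distance $t$, the powers $\lambda^k$ with $k\le1/t$ vary slowly. Those with $k$ much larger than $L/t$, where $L=\min\{K(T),M(T)\}$, can be discarded. After an antiholomorphic correction, the contribution of the remaining powers is dominated by a positive harmonic function, and this gives the exact coefficient. Each power takes part in a range of $t$ of logarithmic length about $\log L$, which accounts for the logarithm.

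Several ingredients are known. The positivity of $\re\,z/(z-h)$ is the basic fact behind Aleksandrov--Clark measures, see \cite{CMR}, and Cauchy--Stieltjes integrals were applied to Ritt operators by Vitse \cite{Vitse}. Error terms are summed by integrating $\psi'/(|z-1|+\psi)^2$ for an increasing function $\psi$, as in \cite{GT} and \cite{BGT1}. The proof of Theorem \ref{angle} is a bounded variation argument in the spirit of \cite{BGT2} and \cite{BoGT}, on a contour adapted to the powers of $T$.

\section{Notation}

We write $\D$ for the open unit disc, $\T$ for the unit circle, and $\sigma(T)$ for the spectrum of $T$. The letter $C$ denotes positive absolute constants which may change from line to line, and $a\lesssim b$ means $a\le Cb$. Constants in $O(\cdot)$ are absolute too.

For a function $f$ of $\zeta=e^{i\theta}\in\T$ we put $\partial f=df/d\theta$ and $\int_\T f=\frac1{2\pi}\int_{-\pi}^\pi f(e^{i\theta})\,d\theta$. The Fourier (or Taylor) coefficients of $f$ are $\widehat f(n)$. If $f$ is defined on $\overline\D$, then $f_y(\zeta):=f(e^{-y}\zeta)$ for $y\ge0$. Finally,
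\[
I_t:=\{\zeta\in\T:|1-\zeta|\le2t\},\qquad 0<t\le2 .
\]

\section{Function theory}

In Sections 3--5 we fix $z$ with $|z|\ge1$, $z\ne1$, and set
\[
u:=|z-1|,\qquad F(\lambda):=\frac{z-1}{z-\lambda},\qquad w(x):=\frac{u}{(u+x)^2}\quad(x\ge0).
\]
The function $w$ is decreasing and has integral $1$ over $(0,\infty)$. For $a\in[0,1]$ we have $|z-a|\ge1-a$, and so
\begin{equation}\label{za}
(u+1-a)/3\le|z-a|\le u+1-a .
\end{equation}

\subsection{The function $\kappa$}

\begin{lemma}\label{kappa}
\begin{itemize}
\item[(i)] If $\re z\le0$, then $\kappa(z)=u/|z|^2\le2$. If $\re z>0$, then $\kappa(z)\le\pi/2$. If $\re z=1$, then $\kappa(z)=\arctan(1/u)$.
\item[(ii)] For every $n\in\N$ there is a partition $0=a_1<\dots<a_{J+1}=1$ with $J\le n^2+2$ such that
\[
\sum_{j=1}^J(a_{j+1}-a_j)|F'(a_j)|\ge\kappa(z)-C/n .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $z=x+iy$, and let $x_0$ be the point of $[0,1]$ nearest to $x$. Then $|F'(a)|=u/|z-a|^2$ increases on $[0,x_0]$ and decreases on $[x_0,1]$. This settles the case $x\le0$. If $x\ge1$, then $|z-a|^2\ge u^2+(1-a)^2$, so $\kappa(z)\le\arctan(1/u)$, with equality for $x=1$. If $0<x<1$, then
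\[
\kappa(z)=\Bigl(1+\frac{(1-x)^2}{y^2}\Bigr)^{1/2}\Bigl(\arctan\frac{x}{|y|}+\frac{1-x}{|y|}\Bigr).
\]
This decreases in $|y|$, so we may assume that $z=e^{2is}$ with $0<s<\pi/4$. Then $\kappa(z)=(\pi/2-2s+\tan s)/\cos s$. The function $\frac\pi2(\cos s-1)+2s-\tan s$ is concave on $[0,\pi/4]$ and nonnegative at both ends, so $\kappa(z)\le\pi/2$.

For (ii), take the points $0$, $x_0$, $1$, and those points $1-ju/n$, $1\le j\le n^2$, which lie in $[0,x_0]$. We compare the sum with the integral defining $\kappa(z)$. There is no error on $[x_0,1]$. By monotonicity and \eqref{za}, the subintervals of $[0,x_0]$ of length at most $u/n$ give a total error of at most $(u/n)\max_{[0,1]}|F'|\le9/n$. The only other possible interval is $[0,1-nu]$, and the integral of $|F'|$ over it is at most $9/n$.
\end{proof}

\subsection{Power series with positive coefficients}

We call a series \eqref{convex} \emph{defective} if $h(1)<1$. For such $h$ define
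\[
\psi(t):=1-h(e^{-t}),\qquad \tau_k:=1-\sum_{j<k}c_j,\qquad
\Delta(t):=\sum_{k\ge1}c_k\min\Bigl\{kt,\frac1{kt}\Bigr\}.
\]
The function $\psi$ is positive, nondecreasing and concave. Since $c_k=\tau_k-\tau_{k+1}$, every decreasing function $\phi\ge0$ satisfies
\begin{equation}\label{riem}
\sum_kc_k\phi(\tau_k)\le\int_0^\infty\phi(x)\,dx .
\end{equation}
Moreover, $\psi(t)\ge\tau_k(1-e^{-kt})$, so that
\begin{equation}\label{tail}
\psi(t)\ge\tau_k/2\quad\text{and}\quad w(\psi(t))\le4w(\tau_k)\qquad\text{if }kt\ge1 .
\end{equation}
As in \cite{GT}, we will use the elementary inequality
\begin{equation}\label{stolz}
\frac{|1-\xi^k|}{1-|\xi|^k}\le\frac{|1-\xi|}{1-|\xi|},\qquad\xi\in\D,\ k\in\N .
\end{equation}

\begin{lemma}\label{lower}
If $h$ is defective, $0<y\le t\le2$ and $\zeta\in I_t$, then
\[
|z-h(e^{-y}\zeta)|\gtrsim\frac yt\,(u+\psi(t)).
\]
\end{lemma}

\begin{proof}
Let $\xi=e^{-y}\zeta$. By concavity, $|z-h(\xi)|\ge\psi(y)\ge(y/t)\psi(t)$. By \eqref{stolz},
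\[
|1-h(\xi)|\le\frac{|1-\xi|}{1-|\xi|}\,\psi(y)\lesssim\frac ty\,|z-h(\xi)| .
\]
Hence also $u\le|z-h(\xi)|+|1-h(\xi)|\lesssim(t/y)|z-h(\xi)|$.
\end{proof}

The error terms in Section \ref{upper} will be controlled by the following functions.

\begin{lemma}\label{errors}
Let $h$ be defective and $L\ge1$. Put $E_1(t):=w(\psi(t))\Delta(t)$,
\[
E_2(t):=\sum_{kt>L}c_kw(\tau_k)\min\Bigl\{1,\Bigl(1+\frac u{\tau_k}\Bigr)^2\Bigl(\frac L{kt}\Bigr)^{1/4}\Bigr\},
\]
and $E(t):=E_1(t)+E_1(t/L)+E_2(t)$. Then $\int_0^\infty E(t)\,dt/t\lesssim1$.
\end{lemma}

\begin{proof}
We have $\sum_{kt\le1}c_kkt\le et\psi'(t)$. So \eqref{tail} and \eqref{riem} give
\[
\int_0^\infty E_1(t)\frac{dt}t\le e\int_0^\infty w(\psi(t))\psi'(t)\,dt+4\sum_kc_kw(\tau_k)\le e+4 .
\]
Integrating $E_2$ termwise and using \eqref{riem} again, we get
\begin{align*}
\int_0^\infty E_2(t)\frac{dt}t&\le\sum_kc_kw(\tau_k)\bigl(4+8\log(1+u/\tau_k)\bigr)\\
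&\le\int_0^\infty\frac{4+8\log(1+1/x)}{(1+x)^2}\,dx<\infty .\qedhere
\end{align*}
\end{proof}

\subsection{Local estimates on the unit circle}

Let $0<t\le2$. A \emph{$t$-window} is a scalar $C^2$-function $\beta$ on $\T$, supported in $I_t$, such that $|\partial^j\beta|\lesssim t^{-1-j}$ for $j=0,1,2$. For a continuous function $f$ on $\overline\D$ put
\[
[f]_t:=\max_{I_t}|f_t|+\frac1{t^2}\int_0^ty\max_{I_t}|f_y|\,dy .
\]
In the next two lemmas $\beta$ is a $t$-window, and $\Theta$ is an operator-valued function which is holomorphic on $\{|\zeta|\ge1\}\cup\{\infty\}$ and has norm at most $N$ there.

\begin{lemma}\label{window}
If $f$ is continuous on $\overline\D$ and holomorphic in $\D$, then
\[
\Bigl|\int_\T f\beta\Bigr|\lesssim[f]_t\qquad\text{and}\qquad
\Bigl\|\int_\T\overline f\,\beta\,\Theta\Bigr\|\lesssim N[f]_t .
\]
\end{lemma}

\begin{proof}
Let $G(\xi)$ be either $f(\xi)$ or $\overline{f(\xi)}\,\Theta(1/\overline\xi)$, and put $J(y)=\int_\T G_y\beta$. Since $G$ is holomorphic or antiholomorphic in $\D$, the Cauchy--Riemann equations and integration by parts give
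\[
J'(y)=\mp i\int_\T G_y\,\partial\beta,\qquad J''(y)=-\int_\T G_y\,\partial^2\beta .
\]
Now use $J(0)=J(t)-tJ'(t)+\int_0^tyJ''(y)\,dy$ and $\int_\T|\partial^j\beta|\lesssim t^{-j}$.
\end{proof}

\begin{lemma}\label{crude}
If $h$ is defective, then
\[
\Bigl\|\int_\T(F\circ h)\,\beta\,\Theta\Bigr\|\lesssim\frac{Nu}{u+\psi(t)} .
\]
\end{lemma}

\begin{proof}
The function $P=z/(z-h)$ has positive real part, and $[P]_t\lesssim|z|/(u+\psi(t))$ by Lemma \ref{lower}. The Poisson kernel of the point $e^{-t}$ is $\gtrsim1/t$ on $I_t$. Hence
\[
\int_\T|\beta|\re P\lesssim\re P(e^{-t})\le[P]_t .
\]
Write $F\circ h=\frac{z-1}z(2\re P-\overline P)$, and apply Lemma \ref{window} to the term with $\overline P$.
\end{proof}

The next inequality is responsible for the sharp constants.

\begin{lemma}\label{ineq}
If $|v|\le1$ and $|\rho|<1$, then
\[
\Bigl|\frac v{1-\rho v}+\frac{\overline\rho}{1-\overline{\rho v}}\Bigr|\le\re\frac{1+\rho v}{1-\rho v}.
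\]
\end{lemma}

\begin{proof}
After multiplication by $|1-\rho v|^2$, the left side is $|v(1-|\rho|^2)+\overline\rho(1-|v|^2)|$ and the right side is $1-|\rho v|^2$. It remains to note that
\[
1-|\rho v|^2-|v|(1-|\rho|^2)-|\rho|(1-|v|^2)=(1-|v|)(1-|\rho|)(1-|\rho v|)\ge0 .\qedhere
\]
\end{proof}

\section{A localized functional calculus for Ritt operators}\label{calc}

Let $T$ be a bounded operator with $\sigma(T)\subset\D$. Put $K=K(T)$, $M=M(T)$ and $L=\min\{K,M\}$. The function
\[
\Phi(\zeta):=(\zeta-1)(\zeta-T)^{-1}
\]
is holomorphic on $\{|\zeta|\ge1\}\cup\{\infty\}$, has norm at most $K$ there, and $\Phi(\infty)=1$. In particular, $L\ge1$. On $\T\setminus\{1\}$ we have
\begin{equation}\label{dPhi}
\partial\Phi=\frac{i\zeta}{\zeta-1}\,(\Phi-\Phi^2).
\end{equation}

Fix a smooth function $\chi\ge0$ supported in $[1,2]$ with $\int\chi(x)\,dx/x=1$. For $0<t\le2$ and continuous $f$ on $\T$, define
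\[
\chi_t(\zeta):=\chi\Bigl(\frac{|1-\zeta|}t\Bigr),\qquad
\beta_t(\zeta):=\frac{\zeta\chi_t(\zeta)}{\zeta-1},\qquad
\Lambda_t(f):=\int_\T f\,\beta_t\,\Phi .
\]
The functions $\beta_t$, $|\beta_t|$, $t\,\partial\beta_t$ and $t\zeta\beta_t/(\zeta-1)$ are $t$-windows. Since $\int_0^2\chi_t\,dt/t=1$ on $\T\setminus\{1\}$, Cauchy's formula gives
\begin{equation}\label{repr}
f(T)=\int_0^2\Lambda_t(f)\,\frac{dt}t
\end{equation}
for every power series $f$ with absolutely summable coefficients.

\begin{lemma}\label{Lambda}
For $0<t\le2$ and integers $n\ge0$ the following hold.
\begin{itemize}
\item[(i)] $\int_\T|\beta_t|\le1/\pi+Ct$.
\item[(ii)] $\|\Lambda_t(\zeta^n)\|\lesssim\min\{L,\ K(1+nt/K)^{-3}\}$.
\item[(iii)] $\bigl\|\int_t^2\Lambda_s(1)\,ds/s\bigr\|\lesssim K$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $x=|1-\zeta|$ gives
\[
\int_\T|\beta_t|=\frac1\pi\int_0^2\frac{\chi(x/t)\,dx}{x\sqrt{1-x^2/4}},
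\]
which implies (i).

By \eqref{dPhi}, $\|\partial^j(\beta_t\Phi)\|\lesssim(K/t)^{j+1}$ for $j\le3$. Taking $j=0$, and integrating by parts for $j=3$, we obtain the bound $CK(1+nt/K)^{-3}$. On the other hand, the Neumann series gives $\Lambda_t(\zeta^n)=\sum_{j\ge0}\widehat{\chi_t}(j-n)T^j$, where $|\widehat{\chi_t}(j)|\lesssim t(1+|j|t)^{-2}$. So $\|\Lambda_t(\zeta^n)\|\lesssim M$, and (ii) follows.

The function $\widetilde\chi=\int_t^2\chi_s\,ds/s$ takes values in $[0,1]$. It vanishes for $|1-\zeta|\le t$ and equals $1$ for $|1-\zeta|\ge2t$. Therefore
\[
\Bigl|\frac{\widetilde\chi(\zeta)}{\zeta-1}-\frac1{\zeta-e^{-t}}\Bigr|\lesssim\frac t{(t+|1-\zeta|)^2},\qquad\zeta\in\T,
\]
and the right side has integral $\lesssim1$. Since $\int_\T\zeta(\zeta-e^{-t})^{-1}\Phi=\Phi(\infty)=1$, this proves (iii).
\end{proof}

\section{Convex power series of Ritt operators}\label{upper}

We keep the assumptions of Section \ref{calc}, and let $h$ be defective. Fix $t\in(0,2]$. Let $b$ be the least integer $k$ such that
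\begin{equation}\label{cut}
kt\ge L(1+u/\tau_k)^8 .
\end{equation}
It exists because $\tau_k\ge1-h(1)>0$, and $bt>L\ge1$. Split $h=\ell+p+q$, where
\[
\ell(\lambda)=\sum_{k\le1/t}c_k\lambda^k,\qquad
p(\lambda)=\sum_{1/t<k<b}c_k\lambda^k,\qquad
q(\lambda)=\sum_{k\ge b}c_k\lambda^k,
\]
and put $g=\ell+p$. We first show that $q$ can be discarded. This is the only step where the power bound is needed.

\begin{prop}\label{high}
One has $\|\Lambda_t(F\circ h-F\circ g)\|\lesssim KE_2(t)$.
\end{prop}

\begin{proof}
We may assume that $q\neq0$. Let $\tau=\tau_b=1-g(1)$ and $v=q/\tau=\sum_{k\ge b}v_k\lambda^k$, so that $v(1)<1$. Put
\[
f=F\circ h-F\circ g=\frac{(z-1)q}{(z-h)(z-g)},\qquad
\varepsilon=\sum_{k\ge b}v_k\Bigl(\frac L{kt}\Bigr)^{1/2}.
\]
By \eqref{cut}, for $k\ge b$ we have $u/\tau^2=w(\tau)(1+u/\tau)^2\le w(\tau_k)(kt/L)^{1/4}$. Hence $u\varepsilon/\tau\le E_2(t)$, and it suffices to show that
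\begin{equation}\label{goal}
\|\Lambda_t(f)\|\lesssim K\varepsilon\,u/\tau .
\end{equation}

The Taylor coefficients of $f$ are dominated by those of $uq/((1-h)(1-g))$. Therefore, for $y>0$,
\begin{equation}\label{wiener}
\sum_n|\widehat f(n)|e^{-ny}\le\frac u\tau\,V(y),\qquad V(y):=\frac{v(e^{-y})}{1-v(e^{-y})}.
\end{equation}
We need two bounds for $V$. Jensen's inequality for $x/(1-x)$ gives
\begin{equation}\label{V1}
V(y)\le\sum_k\frac{v_k}{ky}.
\end{equation}
Next, let $k_*=L/(4\varepsilon^2t)$. By Markov's inequality, $\sum_{k<k_*}v_k\le1/2$. Thus $1-v(e^{-y})\ge(1-e^{-k_*y})/2$, and
\begin{equation}\label{V2}
V(y)\le2v(e^{-y})+\frac2{k_*y}.
\end{equation}

Now put $\vartheta=\max\{\varepsilon,L/K\}$ and $y=\vartheta t/K$, and write $f=f_y+(f-f_y)$. Since $y\ge Lt/K^2$ and $y\ge\varepsilon t/K$, we have
\[
Lv(e^{-y})\le L\sum_kv_k(ky)^{-1/2}\le K\varepsilon,\qquad\frac L{k_*y}\le4K\varepsilon .
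\]
So Lemma \ref{Lambda}(ii), \eqref{wiener} and \eqref{V2} give
\[
\|\Lambda_t(f_y)\|\lesssim LV(y)\,u/\tau\lesssim K\varepsilon\,u/\tau .
\]
It remains to estimate $\Lambda_t(f-f_y)$.

Suppose first that $\vartheta=\varepsilon$. Integration by parts yields
\[
\Lambda_t(f-f_y)=i\int_0^y\Bigl(\int_\T f_s\,\partial(\beta_t\Phi)\Bigr)ds .
\]
By \eqref{dPhi}, $t\,\partial(\beta_t\Phi)=\beta^{(1)}\Phi+\beta^{(2)}\Phi^2$ with $t$-windows $\beta^{(1)},\beta^{(2)}$. The series $h_s$ and $g_s$ are defective, and by \eqref{tail} their values at $e^{-t}$ are at most $1-\tau/2$. Applying Lemma \ref{crude} to each of them, with $\Theta=\Phi$ and $\Theta=\Phi^2$, we get
\[
\|\Lambda_t(f-f_y)\|\lesssim\frac yt\,K^2\,\frac u\tau=K\varepsilon\,\frac u\tau .
\]

Suppose now that $\vartheta=L/K$. We have $1-e^{-ny}\le\vartheta nt/K$ and $(1+x)^{-2}=\int_0^\infty se^{-s(1+x)}\,ds$. Hence Lemma \ref{Lambda}(ii), \eqref{wiener} and \eqref{V1} imply
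\begin{align*}
\|\Lambda_t(f-f_y)\|&\lesssim L\sum_n\frac{|\widehat f(n)|}{(1+nt/K)^2}
\le L\,\frac u\tau\int_0^\infty se^{-s}V(st/K)\,ds\\
&\le K\,\frac u\tau\sum_kv_k\frac L{kt}\le K\varepsilon\,\frac u\tau .
\end{align*}
This proves \eqref{goal}.
\end{proof}

We turn to the main local estimate. Put
\[
a_t:=h(e^{-t}),\qquad d_t:=h(e^{-t/L})-h(e^{-t}),
\]
so that $0\le d_t\le\psi(t)$. Define
\[
\Gamma(x,d):=F(x)\Bigl(1-\frac{d^2}{|z-x|^2}\Bigr),\qquad\gamma(t):=\Gamma(a_t,d_t).
\]
Let $D=u+\psi(t)$. By \eqref{za}, $|z-x|\ge D/6$ on the convex set
\[
Q=\{(x,d)\in\C\times\R:\ |x-a_t|\le D/6,\ 0\le d\le2D\}.
\]
Consequently, if $G(x,d)$ is either $\Gamma(x,d)$ or $d\cdot F'(x)$, then
\begin{equation}\label{lip}
|G|\lesssim u/D,\qquad|\nabla G|\lesssim u/D^2=w(\psi(t))\qquad\text{on }Q .
\end{equation}

\begin{prop}\label{local}
For $0<t\le2$,
\[
\|\Lambda_t(F\circ h)-\gamma(t)\Lambda_t(1)\|\le\frac K\pi\,d_t|F'(a_t)|+CK(E(t)+t).
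\]
\end{prop}

\begin{proof}
Note that $E_1(t)=u\Delta(t)/D^2$. If $\Delta(t)>D/20$, then $u/D\lesssim E_1(t)$, and the claim follows from Lemma \ref{crude}, \eqref{lip} and Lemma \ref{Lambda}(ii). So we assume that $\Delta(t)\le D/20$. By Proposition \ref{high}, we may replace $F\circ h$ by $F\circ g$.

Let $\delta=p(1)$. We first compare $(\ell(\zeta),\delta)$ with $(a_t,d_t)$. Termwise estimates give, for $\zeta\in I_t$ and $j=1,2$,
\begin{equation}\label{ell}
|\ell(1)-a_t|\le\Delta(t),\quad|\ell(\zeta)-\ell(1)|\le2\Delta(t),\quad|\partial^j\ell(\zeta)|\le t^{-j}\Delta(t).
\end{equation}
Also $\delta\le1-\ell(1)\le2D$. Thus $(\ell(\zeta),\delta)\in Q$ for $\zeta\in I_t$. In the same way,
\[
|\ell(1)+\delta-h(e^{-t/L})|\le\Delta(t/L)+\sum_{L/t<k<b}c_k .
\]
For the indices in the last sum \eqref{cut} fails, so the minimum in the definition of $E_2(t)$ equals $1$. Using \eqref{tail} and $w(\psi(t))\le w(\psi(t/L))$, we obtain
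\[
w(\psi(t))\bigl(|\ell(\zeta)-a_t|+|\delta-d_t|\bigr)\lesssim E(t),\qquad\zeta\in I_t .
\]
Put $B=\delta\cdot F'\circ\ell$. By \eqref{lip}, on $I_t$ we have
\begin{equation}\label{freeze}
|\Gamma(\ell,\delta)-\gamma(t)|\lesssim E(t),\qquad|B|\le d_t|F'(a_t)|+CE(t),\qquad|B|\lesssim\frac uD .
\end{equation}

Next we decompose $F\circ g$. Let $v=p/\delta$ (and $v=0$ if $\delta=0$), and set
\[
\rho=\frac\delta{z-\ell},\qquad H=\frac{\rho v}{1-\rho v}=\frac p{z-g},\qquad
Y=\frac v{1-\rho v}+\overline\rho\,(1+\overline H).
\]
On $\overline\D$ we have $|v|\le1$ and $|\rho|\le\delta/(1-\ell(1))<1$. So $|Y|\le1+2\re H$ by Lemma \ref{ineq}. Since $F\circ g=F\circ\ell+Bv/(1-\rho v)$ and $F\circ\ell-B\overline\rho=\Gamma(\ell,\delta)$, we get
\begin{equation}\label{decomp}
F\circ g-\gamma(t)=\bigl(\Gamma(\ell,\delta)-\gamma(t)\bigr)-B\overline\rho\,\overline H+BY .
\end{equation}

We apply $\Lambda_t$ to the three terms. By \eqref{freeze}, the first one contributes at most $CKE(t)$. Since $1-g(e^{-t})\ge\psi(t)$, Lemma \ref{lower} applied to $g$ gives
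\[
[H]_t\lesssim\frac1D\Bigl(p(e^{-t})+\frac1t\int_0^tp(e^{-y})\,dy\Bigr)\le\frac{2\Delta(t)}D .
\]
By \eqref{ell} and the bounds $|z-\ell|\ge D/6$ and $\delta\le2D$, the function $(D/u)B\overline\rho\,\beta_t$ is a $t$-window. So Lemma \ref{window} yields
\[
\|\Lambda_t(B\overline\rho\,\overline H)\|\lesssim K\,\frac uD\,\frac{\Delta(t)}D=KE_1(t).
\]
Finally, by Lemma \ref{Lambda}(i) and Lemma \ref{window} for the window $|\beta_t|$,
\[
\|\Lambda_t(BY)\|\le K\max_{I_t}|B|\int_\T(1+2\re H)|\beta_t|
\le K\max_{I_t}|B|\Bigl(\frac1\pi+Ct+C\frac{\Delta(t)}D\Bigr).
\]
By \eqref{freeze}, this is at most $\frac K\pi d_t|F'(a_t)|+CK(E(t)+t)$.
\end{proof}

We can now prove the upper estimates.

\begin{proof}[Proof of Theorems \ref{point}(i) and \ref{main}(i)]
Assume first that $\sigma(T)\subset\D$ and that $h$ is defective. By \eqref{repr}, Proposition \ref{local} and Lemma \ref{errors},
\[
\|F(h(T))\|\le\Bigl\|\int_0^2\gamma(t)\Lambda_t(1)\frac{dt}t\Bigr\|+\frac K\pi\int_0^2d_t|F'(a_t)|\frac{dt}t+CK .
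\]
By \eqref{lip}, $|\gamma|\lesssim1$ and
\[
|\gamma'(t)|\lesssim w(\psi(t))\psi'(t)+w(\psi(t/L))\psi'(t/L)/L .
\]
So $\gamma$ has total variation $\lesssim1$. Integration by parts and Lemma \ref{Lambda}(iii) show that the first term is $\lesssim K$.

For the second term, let $W(a)=\int_0^a\max_{[0,s]}|F'|\,ds$. This is an increasing function with $W(1)=\kappa(z)$, and $d_t|F'(a_t)|\le W(a_{t/L})-W(a_t)$. For $0<r<2$,
\[
\int_r^2\bigl(W(a_{t/L})-W(a_t)\bigr)\frac{dt}t\le\int_{r/L}^rW(a_t)\frac{dt}t\le\kappa(z)\log L .
\]
This proves Theorem \ref{point}(i) under the extra assumptions.

In general, we apply this estimate to $rT$ and $rh$, where $0<r<1$. We have $M(rT)\le M(T)$. Since $|\zeta-1|/|\zeta-r|\le2/(1+r)$ for $|\zeta|\ge1$, also $K(rT)\le2K(T)/(1+r)$. As $r\to1$, the operators $z-rh(rT)$ converge in norm to $z-h(T)$, and their inverses stay bounded. Hence $z-h(T)$ is invertible, and the estimate passes to the limit. Theorem \ref{main}(i) follows because $\kappa\le2$.
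\end{proof}

\section{Optimality of the estimates}\label{opt}

It is convenient to construct the examples in continuous time. If $-A$ generates a bounded $C_0$-semigroup, put
\[
\KK(A):=\sup_{\re\mu>0}\|\mu(\mu+A)^{-1}\|,\qquad T_n:=(1+A/n)^{-1}.
\]
By the Hille--Yosida theorem, $M(T_n)\le\sup_{s\ge0}\|e^{-sA}\|$. If $|\zeta|>1$, then $\mu=n(1-1/\zeta)$ has positive real part, and
\begin{equation}\label{euler}
(\zeta-1)(\zeta-T_n)^{-1}=(1+A/n)\,\mu(\mu+A)^{-1}=1-\zeta^{-1}+\zeta^{-1}\mu(\mu+A)^{-1}.
\end{equation}
Thus, if $A$ is bounded and $\KK(A)\le K-1$, then
\begin{equation}\label{transfer}
K(T_n)\le K\ \text{ for large }n,\qquad\lim_{n\to\infty}\|T_n^{nk}-e^{-kA}\|=0\quad(k\in\N).
\end{equation}

Both examples are obtained by bordering a normal operator. Let $A_0$ be a bounded normal operator on a Hilbert space $X_0$ with spectrum in the open right half-plane. Let $x,y\in X_0$ and $\lambda_*>0$. Put $X=\C\oplus X_0\oplus\C$, and define $U:X_0\to X$ and $V:X\to X_0$ by
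\[
Uf=(\langle f,y\rangle,f,0),\qquad V(s_1,f,s_2)=f+s_2x .
\]
Then $VU=1$, so $P=UV$ is a projection. We set
\begin{equation}\label{border}
A=\lambda_*(1-P)+UA_0V .
\end{equation}
For $g$ holomorphic in the right half-plane,
\[
g(A)=g(\lambda_*)(1-P)+Ug(A_0)V .
\]
For an operator $G$ on $X_0$, the nonzero part of $UGV$ is the block matrix
\begin{equation}\label{block}
\begin{pmatrix}\langle\,\cdot\,,G^*y\rangle&\langle Gx,y\rangle\\ G&Gx\end{pmatrix}:X_0\oplus\C\to\C\oplus X_0 .
\end{equation}
In particular,
\begin{equation}\label{corner}
\|g(A)\|\ge|\langle g(A_0)x,y\rangle-g(\lambda_*)\langle x,y\rangle| .
\end{equation}
By the maximum principle, to estimate $\KK(A)$ it is enough to consider imaginary $\mu$.

\subsection{Powers of matrices}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $m=c\min\{K,M\}$, where $c>0$ is a small absolute constant. We may assume that $m\ge10$, since otherwise $T=1$ will do. Below, $\theta$ runs over the odd multiples of $\pi$, positive and negative. Put
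\[
\phi(s)=\max\{(m/|s|)^{1/2}-1,\,0\},
\]
and, for $|\theta|\le m$,
\[
K_\theta=K-C_1(m|\theta|)^{1/2},\qquad r_\theta=(m|\theta|)^{1/2}/K_\theta,\qquad\lambda_\theta=r_\theta+i\theta .
\]
The absolute constant $C_1$ is chosen below. After that, $c$ is taken so small that $K_\theta\ge K/2$ and $r_\theta\le1$. Let $A_0$ be the diagonal matrix with entries $\lambda_\theta$, $|\theta|\le m$. Let $x=y=(\phi(\theta)^{1/2})_{|\theta|\le m}$ and $\lambda_*=m^2$, and define $A$ by \eqref{border}. Since $\|x\|^2\lesssim m$, we have $\|U\|\|V\|\lesssim m$. Hence $\sup_s\|e^{-sA}\|\le Cm\le M$ if $c$ is small.

We claim that $\KK(A)\le K-1$. Let $\nu\in\R$ and $g(\lambda)=-i\nu/(\lambda-i\nu)$. If $|\nu|\ge2m$, then $|g|\le2$ on $\sigma(A)$, and $\|g(A)\|\le Cm\le K-1$.

Let $|\nu|<2m$, let $\theta_0$ be an odd multiple of $\pi$ nearest to $\nu$, and put $B=(m|\theta_0|)^{1/2}$. Then $|\nu|\le2|\theta_0|\lesssim B\lesssim m$ and $\|g(\lambda_*)(1-P)\|\lesssim1$. Moreover,
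\begin{equation}\label{sums}
\sum_{\theta\ne\theta_0}\frac{\phi(\theta)}{(\theta-\theta_0)^2}\lesssim\frac B{|\theta_0|},\qquad
\Bigl|\sum_{\theta\ne\theta_0}\frac{\phi(\theta)}{\theta-\theta_0}\Bigr|\lesssim\frac B{|\theta_0|}.
\end{equation}
Indeed, in both sums the terms with $|\theta-\theta_0|>|\theta_0|/2$ contribute at most
\[
C\sum_\theta\frac{(m/|\theta|)^{1/2}}{|\theta|+|\theta_0|}\lesssim\frac B{|\theta_0|}.
\]
On the interval $|s-\theta_0|\le|\theta_0|/2$, the function $\phi$ is $\lesssim B/|\theta_0|$ and has Lipschitz constant $\lesssim B/\theta_0^2$. This handles the remaining terms, if in the second sum we pair the points symmetric about $\theta_0$.

Let $G$ be $g(A_0)$ with the entry at $\theta_0$, if there is one, replaced by $0$. For $\theta\ne\theta_0$,
\[
g(\lambda_\theta)=-\frac\nu{\theta-\theta_0}+O\Bigl(\frac{|\theta_0|}{(\theta-\theta_0)^2}\Bigr).
\]
By \eqref{sums}, all four entries of \eqref{block} have norm $\lesssim B$. If $|\theta_0|>m$, it follows that $\|g(A)\|\le Cm\le K-1$. Otherwise, the omitted entry adds to $g(A)$ a rank one operator of norm
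\[
(1+\phi(\theta_0))|g(\lambda_{\theta_0})|\le\Bigl(\frac m{|\theta_0|}\Bigr)^{1/2}\Bigl(\frac{|\theta_0|}{r_{\theta_0}}+1\Bigr)\le K_{\theta_0}+B .
\]
Hence $\|g(A)\|\le K-C_1B+C_2B$. Here $C_2$ does not depend on $C_1$, since the estimates for $G$ used only $r_\theta\le1$. The choice $C_1=C_2+1$ proves the claim.

Since $1+e^{-\lambda_\theta}=1-e^{-r_\theta}\in(0,r_\theta]$, the inequality \eqref{corner} gives
\begin{align*}
\|(1+e^{-A})^{-1}\|&\ge\sum_{|\theta|\le m}\frac{\phi(\theta)}{r_\theta}-\|x\|^2
=\sum_{|\theta|\le m}\frac{K_\theta}{|\theta|}\Bigl(1-\Bigl(\frac{|\theta|}m\Bigr)^{1/2}\Bigr)-\|x\|^2\\
&\ge K\sum_{|\theta|\le m}\frac1{|\theta|}-CK\ge\frac K\pi\log m-CK .
\end{align*}
Finally, $K(T_n^n)\ge2\|(1+T_n^n)^{-1}\|$. So, by \eqref{transfer}, $T=T_n$ has the required properties for large $n$.
\end{proof}

\subsection{The pointwise estimate}

To attain $\kappa(z)$ for every $z$, we combine many widely separated time scales. Each scale uses the following building block, which is constructed in the Appendix.

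\begin{lemma}\label{model}
For every $m\ge10$ there are a normal operator $N$ on a Hilbert space $X_*$, with spectrum in $\{1+i\xi:|\xi|\le m\}$, and vectors $x_*,y_*\in X_*$ with $\|x_*\|^2=\|y_*\|^2\lesssim\log m$, such that the following hold. Here $\nu\in\R$, $G_\nu=i\nu(i\nu+N)^{-1}$ and $\vartheta=\min\{1,|\nu|/m\}$.
\begin{itemize}
\item[(i)] $\|G_\nu\|\lesssim m\vartheta$ and $\|G_\nu x_*\|^2=\|G_\nu^*y_*\|^2\lesssim m\vartheta+\log m$.
\item[(ii)] $|\langle G_\nu x_*,y_*\rangle|\le1-\vartheta/4+Cm^{-1}\log m$.
\item[(iii)] $\langle e^{-N}x_*,y_*\rangle\ge\frac1\pi\log m-C$, and $|\langle e^{-kN}x_*,y_*\rangle|\lesssim e^{-k}/m$ for $k=0$ and for all integers $k\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{point}(ii)]
We may assume that $K$ is larger than a suitable absolute constant. Let $K'=K-K/\log K$ and $m=cK$, with $c$ small and absolute. Take the partition from Lemma \ref{kappa}(ii) with $n=\lceil\log K\rceil$. Put $\delta_j=a_{j+1}-a_j$ and $\omega_j=F'(a_j)/|F'(a_j)|$. For a large integer $R$, define $A$ by \eqref{border} with $\lambda_*=1$ and
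\[
A_0=\bigoplus_{j=1}^JR^{-j}N,\qquad x=\sqrt{K'}\,(x_*)_{j=1}^J,\qquad y=\sqrt{K'}\,(\omega_jy_*)_{j=1}^J .
\]
Then $\|x\|=\|y\|\lesssim\sqrt K\log^2K$ and $|\langle x,y\rangle|\lesssim J$. By \eqref{block}, $\|1-P\|\lesssim\sqrt K\log^2K$.

We first show that $\KK(A)\le K-1$ for all large $R$. For $g(\lambda)=i\nu/(i\nu+\lambda)$ we have $g(A_0)=\bigoplus_jG_{R^j\nu}$. At most one index $j$ satisfies $R^{-1/2}<R^j|\nu|<R^{1/2}$. If $R$ is large, independently of $\nu$, each of the other summands is within $m^{-2}$ of either $0$ or $1$. By Lemma \ref{model}(iii) with $k=0$, these summands together contribute $O(\sqrt K\log^2K)$ to every entry of \eqref{block}.

For the exceptional index, let $\vartheta=\min\{1,R^j|\nu|/m\}$. By Lemma \ref{model}, up to errors $O(\sqrt{K\log K})$, the norms of its four entries in \eqref{block} are at most the entries of
\[
\begin{pmatrix}b&a\\ d&b\end{pmatrix},\qquad a=K'(1-\vartheta/4),\quad d=C_3m\vartheta,\quad b^2=C_3K'm\vartheta .
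\]
Choose $c$ so that $C_3m\le K'/8$. Then $a,d\le K'$ and $(K'-a)(K'-d)\ge b^2$. After its columns are interchanged, the matrix is symmetric with nonnegative entries, so its norm is at most $K'$. Thus
\[
\KK(A)\le K'+C\sqrt K\log^2K\le K-1 .
\]

Now let $S=\sum_{i=1}^J\delta_ie^{-R^iA}$. On the $j$th summand of $X_0$, the operator $\sum_i\delta_ie^{-R^iA_0}$ converges in norm to $a_j+\delta_je^{-N}$ as $R\to\infty$, and this limit has norm less than $1$. We have
\[
F(a_j+\delta_j\lambda)=F(a_j)+\delta_jF'(a_j)\sum_{k\ge1}\Bigl(\frac{\delta_j}{z-a_j}\Bigr)^{k-1}\lambda^k ,
\]
and all coefficients here are $O(1)$ by \eqref{za}. So Lemma \ref{model}(iii) gives
\[
\langle F(a_j+\delta_je^{-N})x_*,y_*\rangle=\delta_jF'(a_j)\langle e^{-N}x_*,y_*\rangle+O(1/m).
\]
By \eqref{corner} and the choice of the partition, for large $R$,
\begin{equation}\label{FS}
\|F(S)\|\ge K'\Bigl(\frac{\log m}\pi-C\Bigr)\sum_{j=1}^J\delta_j|F'(a_j)|-CJ\ge\frac{\kappa(z)}\pi K\log K-CK .
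\end{equation}
Fix such an $R$. By \eqref{transfer}, it suffices to take $T=T_n$ and $h(\lambda)=\sum_j\delta_j\lambda^{nR^j}$, where $n$ is now a sufficiently large integer.
\end{proof}

\section{Bernstein functions of semigroup generators}

A \emph{Bernstein function} is a function of the form
\[
\varphi(\lambda)=a+b\lambda+\int_{(0,\infty)}(1-e^{-s\lambda})\,\nu(ds),
\]
where $a,b\ge0$ and $\nu$ is a positive measure with $\int\min\{1,s\}\,\nu(ds)<\infty$. Let $-A$ generate a bounded $C_0$-semigroup. By Phillips' theorem \cite[Theorem 13.6]{SSV}, the operator given on $\dom(A)$ by the same formula is closable, and its closure $\varphi(A)$ is again the negative generator of a bounded $C_0$-semigroup. It was proved in \cite{GT0} that $\KK(\varphi(A))$ is finite whenever $\KK(A)$ is. Our results give the following quantitative version.

\begin{cor}\label{bern}
Suppose that $\KK(A)\le K$ and $\sup_{s\ge0}\|e^{-sA}\|\le M$. Then for every Bernstein function $\varphi$,
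\[
\KK(\varphi(A))\le\tfrac12K\log\min\{K,M\}+CK .
\]
Conversely, for every $K\ge1$ there are a bounded Hilbert space operator $A$ with $\KK(A)\le K$ and a Bernstein function $\varphi$ with $\KK(\varphi(A))\ge\frac12K\log K-CK$.
\end{cor}

\begin{proof}
We may assume that $\varphi\ne0$. By \eqref{euler}, $K(T_n)\le K+2$, and $M(T_n)\le M$. Let $A_n=n(1-T_n)$ be the Yosida approximations of $A$. The function $h(\lambda)=1-\varphi(n(1-\lambda))/\varphi(n)$ has nonnegative Taylor coefficients, $h(1)\le1$, and $\varphi(A_n)=\varphi(n)(1-h(T_n))$.

Let $\re\mu>0$. We apply Theorem \ref{point}(i) at $z=1+\mu/\varphi(n)$, where $\kappa(z)\le\pi/2$. This gives
\[
|\mu|\,\|x\|\le\bigl(\tfrac12K\log\min\{K,M\}+CK\bigr)\|(\mu+\varphi(A_n))x\|,\qquad x\in X .
\]
For $x\in\dom(A)$ we have $\varphi(A_n)x\to\varphi(A)x$ by dominated convergence. Since $\dom(A)$ is a core for $\varphi(A)$ and $\mu+\varphi(A)$ is invertible, the upper bound follows.

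For the converse we may assume that $K$ is large. Take $z=1+\mu$ with $\mu=i/\log K$, so that $\kappa(z)\ge\pi/2-1/\log K$. Let $A$ and $S$ be as in \eqref{FS}, and let $\varphi(\lambda)=\sum_j\delta_j(1-e^{-R^j\lambda})$. Then $F(S)=\mu(\mu+\varphi(A))^{-1}$. By continuity, $\KK(\varphi(A))\ge\|F(S)\|$, and \eqref{FS} applies.
\end{proof}

\section{Angles of subordinated operators}

\begin{proof}[Proof of Theorem \ref{angle}]
By \eqref{stolz},
\begin{equation}\label{cos}
\cos\arg(1-\xi^n)\ge\frac{1-|\xi|^n}{|1-\xi^n|}\ge\frac{1-|\xi|}{|1-\xi|},\qquad\xi\in\D,\ n\in\N .
\end{equation}
Every $\lambda\in\sigma(T)$ satisfies $|1-\lambda|\le K(T)(1-|\lambda|)$, see \cite[Section 4]{GT}. Hence $\omega(T)<\pi/2$. By the spectral mapping theorem, $\sup_n\alpha(T^n)\ge\omega(T)$. So it remains to prove the uniform resolvent bound, and we may assume that $\omega'<\pi/2$. Fix $\omega(T)<\omega_1<\omega_2<\omega'$. In this proof the implied constants may depend on $T$ and on these angles, but not on $h$ or $z$. By norm approximation, it suffices to treat convex polynomials $h$.

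Consider the set
\[
\Omega=\{\xi\in\D:|\arg(1-\xi^n)|<\omega_2\text{ for all }n\in\N\}.
\]
It contains $\sigma(T)\setminus\{1\}$, and it is open because $\xi^n\to0$ locally uniformly. Choose $r\in(0,1/4)$ so small that $1-|\xi|>|1-\xi|\cos\omega_2$ on $\overline Z\setminus\{1\}$, where
\[
Z=\{\xi:1-\xi\in\Sigma_{\omega_1},\ |1-\xi|<2r\}.
\]
Then $\overline Z\setminus\{1\}\subset\Omega$ by \eqref{cos}. Add to $Z$ finitely many discs, with closures in $\Omega\cap\{|1-\xi|>r\}$, so as to obtain an open set $O\supset\sigma(T)\setminus\{1\}$ with piecewise smooth boundary.

We have $\|(\xi-T)^{-1}\|\lesssim|1-\xi|^{-1}$ on $\partial O\setminus\{1\}$, and also on the arcs $\{|1-\xi|=s\}\setminus O$, $0<s<r$. Closing the contour by such an arc, we see that
\begin{equation}\label{trunc}
\Bigl\|\int_{\partial O\cap\{|1-\xi|>s\}}(\xi-T)^{-1}\,d\xi\Bigr\|\lesssim1,\qquad0<s<r .
\end{equation}

Let $1-z\notin\overline\Sigma_{\omega'}$, $u=|z-1|$ and $f=(z-1)/(z-h)$. By convexity, $1-h$ maps $\overline O$ into $\overline\Sigma_{\omega_2}$. Hence, on $\overline O$,
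\[
|z-h(\xi)|\gtrsim u+|1-h(\xi)|\ge u+1-h(|\xi|).
\]
So $f$ is holomorphic near $\overline O$, and on $\overline O$ it satisfies
\[
|f|\lesssim1,\qquad|f'(\xi)|\lesssim G(|\xi|),\qquad\text{where }G(s):=\frac{uh'(s)}{(u+1-h(s))^2}.
\]
The function $G$ is nondecreasing, and $\int_0^1G\le1$. Since $f(1)=1$, Cauchy's formula gives
\[
f(T)-1=\frac1{2\pi i}\int_{\partial O}(f(\xi)-1)(\xi-T)^{-1}\,d\xi .
\]
With $t=\min\{|1-\xi|,r\}$, write
\[
f(\xi)-1=\bigl(f(\xi)-f(1-t)\bigr)-\int_0^tf'(1-s)\,ds .
\]
The first term is bounded. For $|1-\xi|\le r$ it is $\lesssim tG(1-t\cos\omega_2)$, as one sees by integrating $f'$ along a circular arc in $\overline Z$. So its contribution to $f(T)$ is $\lesssim1$. By Fubini's theorem and \eqref{trunc}, the second term contributes $\lesssim\int_0^rG(1-s)\,ds\le1$. Thus $\|f(T)\|\lesssim1$, as required.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{model}. We realize a smoothed logarithmic peak at $s=1$ as a matrix coefficient of $e^{-sN}$. Let
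\[
k_0(s)=\frac1\pi\int_{1/m}^{1/2}\max\Bigl\{1-\frac{|s-1|}r,\,0\Bigr\}\frac{dr}r,\qquad s\in\R .
\]
This function is nonnegative, symmetric about $1$ and supported in $[1/2,3/2]$. It has integral at most $1$, Lipschitz constant at most $m$, maximum $k_0(1)=\frac1\pi\log(m/2)$, and total variation $2k_0(1)$. Its Laplace transform is
\[
\mathcal Lk_0(\mu)=\frac{2e^{-\mu}}{\pi\mu^2}\int_{1/m}^{1/2}\frac{\cosh(r\mu)-1}{r^2}\,dr .
\]
Since $\int_0^\infty(1-\cos s)s^{-2}\,ds=\pi/2$, and the integrand exceeds $\pi/8$ on $(0,1]$, we get
\begin{equation}\label{lap1}
|\nu\,\mathcal Lk_0(i\nu)|=\frac2\pi\int_{|\nu|/m}^{|\nu|/2}\frac{1-\cos s}{s^2}\,ds\le1-\frac\vartheta4 .
\end{equation}
For $\re\mu=-1$ and $r\le1/2$ we have $|\cosh(r\mu)-1|\lesssim\min\{1,r^2|\mu|^2\}$. Hence
\begin{equation}\label{lap2}
|\mathcal Lk_0(-1-i\xi)|\lesssim(1+|\xi|)^{-1},\qquad\xi\in\R .
\end{equation}

Fix an even Schwartz function $\eta\ge0$ with integral $1$ whose Fourier transform $\widehat\eta(\xi)=\int e^{is\xi}\eta(s)\,ds$ is supported in $[-1,1]$. Put $\eta_m(s)=m\eta(ms)$. Let $N$ be multiplication by $1+i\xi$ on $X_*=L^2(-m,m)$. Choose $x_*,y_*$ with $|x_*|=|y_*|$ and
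\[
x_*(\xi)\overline{y_*(\xi)}=\frac1{2\pi}\,\mathcal Lk_0(-1-i\xi)\,\widehat\eta(\xi/m).
\]
By \eqref{lap2}, $|x_*(\xi)|^2\lesssim(1+|\xi|)^{-1}$, so $\|x_*\|^2\lesssim\log m$. Fourier inversion gives
\begin{equation}\label{ks}
k_1(s):=\langle e^{-sN}x_*,y_*\rangle=\int_\R k_0(s-r)e^{-r}\eta_m(r)\,dr .
\end{equation}

To prove (i), note that $\|G_\nu\|\le|\nu|$ for all $\nu$, and $\|G_\nu\|\le2$ for $|\nu|\ge2m$. Further,
\[
\|G_\nu x_*\|^2\lesssim\int_{-m}^m\frac{\nu^2}{1+(\xi+\nu)^2}\,\frac{d\xi}{1+|\xi|}.
\]
The part of the integral where $|\xi+\nu|\ge|\nu|/2$ is $\lesssim\log m$. The remaining part is $\lesssim|\nu|$, and it vanishes if $|\nu|\ge2m$. This gives (i).

To prove (ii), we use \eqref{ks} to write
\[
\langle G_\nu x_*,y_*\rangle=\int_{-3/2}^\infty e^{-r}\eta_m(r)\Bigl(i\nu\int_0^\infty e^{-i\nu s}k_0(s-r)\,ds\Bigr)dr .
\]
For $r\ge-1/2$ the expression in parentheses has modulus $|\nu\,\mathcal Lk_0(i\nu)|$. For all $r$ it is $O(\log m)$, by integration by parts. Moreover,
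\[
\int_{-1/2}^\infty e^{-r}\eta_m(r)\,dr\le1+\frac Cm,\qquad\int_{-3/2}^{-1/2}\eta_m(r)\,dr\lesssim\frac1m .
\]
So (ii) follows from \eqref{lap1}.

Finally, by symmetry and the Lipschitz bound for $k_0$,
\[
k_1(1)=\int_\R k_0(1-r)\cosh(r)\,\eta_m(r)\,dr\ge k_0(1)-m\int_\R|r|\eta_m(r)\,dr\ge\frac{\log m}\pi-C .
\]
If $k\ge0$ is an integer other than $1$, then the integrand in \eqref{ks} with $s=k$ is supported in $[k-3/2,k-1/2]$. There $e^{-r}\lesssim e^{-k}$, and $\eta_m(r)\lesssim1/m$ because $|r|\ge1/2$. Hence $|k_1(k)|\lesssim e^{-k}/m$, and (iii) is proved. \qed

\end{document}
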